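# Tensor modules over Mackey Lie algebras of arbitrary cardinality: diagrams, universality and Koszul self-duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be the Mackey Lie algebra of row- and column-finite matrices of any infinite size $\alpha$. We study the tensor category generated by the two algebraic duals $V^*$ and $(V_*)^*$, and the category of modules in it over the injective hull of the trivial module. For both we determine the simple objects, their injective hulls, the maps between these hulls and all Ext groups between simples, and we prove Koszulity. These categories were previously treated only for $\alpha<\aleph_\omega$. We classify all left exact tensor functors out of them, and we decide Koszul self-duality in every case. In particular, the four-diagram category of Chirvasitu and Penkov has a universal property but is not Koszul self-dual.

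## 1. Introduction

### 1.1. The categories

Let $K$ be a field of characteristic $0$. A *tensor category* is a $K$-linear abelian symmetric monoidal category with $\otimes$ exact in each variable. Tensor functors are linear and strong symmetric monoidal.

Fix a set $B$ of infinite cardinality $\alpha$. The Mackey Lie algebra $\mathfrak g$ consists of the $B\times B$ matrices with finitely many nonzero entries in each row and column. It acts on the space $X=V^*$ of all row vectors by $g\cdot x=-xg$, and on the space $Y=(V_*)^*$ of all column vectors by $g\cdot y=gy$.

The well-ordered set of *colours* is
$$\Omega=\{0\}\cup\{\text{infinite cardinals}\le\alpha\}.$$
We write $i^+$ for the successor of $i$, and abbreviate the colour $0^+=\aleph_0$ to $+$. The *level* $\ell(x)$ of a nonzero vector is $0$ if its support is finite, and the cardinality of its support otherwise. Levels define submodules $X_{\le i}$ and $X_{<i}$, with $X_{<0}=0$. Put
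$$X^i=X/X_{<i},\qquad X_i=X_{\le i}/X_{<i},\qquad X^{\alpha^+}=0,$$
and likewise for $Y$. Thus $X_0=V_*$ and $Y_0=V$. All projections $X^i\to X^j$ and $Y^i\to Y^j$ are denoted $\pi$.

The product $xy$ defines an invariant functional on $X_0\otimes Y+X\otimes Y_0$. Let $c:X\otimes Y\to Q$ be the quotient by its kernel. There is an exact sequence
$$0\to K\xrightarrow{u}Q\xrightarrow{e}F\to0,\qquad F=X^+\otimes Y^+.$$
Following [CP3], put $I=\operatorname{Sym}(Q)/(u(1)-1)$. We consider four categories.

- $\mathcal T_\alpha$ consists of the subquotients of finite direct sums of the modules $X^{\otimes m}\otimes Y^{\otimes n}$.
- $\overline{\mathcal T}_\alpha$ is defined in the same way with arbitrary direct sums.
- $\overline{\mathcal M}_\alpha$ is the category of $I$-modules in $\overline{\mathcal T}_\alpha$, with product $\otimes_I$.
- $\mathcal M_\alpha\subset\overline{\mathcal M}_\alpha$ consists of the subquotients of finite direct sums of the $I\otimes X^{\otimes m}\otimes Y^{\otimes n}$.

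Injective hulls and Ext groups are taken in the barred categories.

### 1.2. Previous results

The category generated by $V$ and $V_*$ is Koszul self-dual and universal for a pairing [DPS, SS]. Chirvasitu and Penkov [CP1] proved that the category $\mathbb T^3$ generated by $V$ and $V^*$ is a finite-length, Koszul self-dual, universal tensor category. They also introduced the four-diagram category $\mathbb T^4=\mathcal T_{\aleph_0}$. The strongest later results known to me are these.

- [CP2] allows any cardinal $\alpha$, but only one algebraic dual. It describes simples and injectives and proves Koszulity and universality.
- [CP3] allows both duals, for $\alpha=\aleph_0$. It constructs $I$, proves that both categories are Koszul, and gives a universal property for the category of $I$-modules.
- Penkov and Tsanov [PT] allow both duals, for $\alpha=\aleph_n$ with $n$ finite and $K=\mathbb C$. They describe simples and injectives, compute all Ext groups between simples, and give a universal property for the $I$-modules. For $\mathcal M_{\aleph_0}$ they find a numerical identity between Ext groups and socle filtrations.

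### 1.3. Results

A *coloured set* is a finite set $s=s_X\sqcup s_Y$ with a map $i:s\to\Omega$. We call $s_X,s_Y$ its two *sides*. Put
$$W_s=\bigotimes_{p\in s_X}X^{i(p)}\otimes\bigotimes_{p\in s_Y}Y^{i(p)},\qquad U_s=\bigotimes_{p\in s_X}X_{i(p)}\otimes\bigotimes_{p\in s_Y}Y_{i(p)},\qquad J_s=I\otimes W_s.$$
Let $L_s\subset U_s$ be the joint kernel of all contractions of a factor $X_0$ with a factor $Y_0$. Thus $L_s\subset U_s\subset W_s\subset J_s$.

A *label* $\rho=(\lambda_i,\mu_i)_{i\in\Omega}$ is a family of partitions, almost all empty. It is an irreducible representation of $\operatorname{Aut}(s)$ for a coloured set $s$, unique up to isomorphism. Let $L_\rho$ and $J_\rho$ be its multiplicity spaces in $L_s$ and $J_s$. In terms of Schur functors,
$$J_\rho=I\otimes\bigotimes_i\mathbb S_{\lambda_i}(X^i)\otimes\mathbb S_{\mu_i}(Y^i).$$

A *diagram* $s\to t$ is a partition of $s\sqcup t$ into pairs of three kinds:

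- *cups*, joining a point of $s_X$ to a point of $s_Y$, both of colour $0$;
- *caps*, joining a point of $t_X$ to a point of $t_Y$, both of nonzero colour;
- *strands*, joining a point of $s$ to a point of $t$ on the same side and of equal or greater colour.

A diagram is *short* if all ends of caps have colour $+$, and each strand keeps its colour or raises it to its successor.

Choose a totally ordered $\mathbb Q$-vector space $\Gamma\supset\mathbb Q$ and a strictly increasing map $h:\Omega\to\Gamma$ with $h(0)=-\frac12$ and $h(i^+)=h(i)+1$. To construct it, adjoin for each limit colour a basis vector infinitely larger than all earlier ones. Define the *weight* by $h(\rho)=h(s)=\sum_{p\in s}h(i(p))$.

**Theorem A.** *Let $\alpha$ be any infinite cardinal.*

1. *The simple objects of $\overline{\mathcal T}_\alpha$ are the $L_\rho$, and those of $\overline{\mathcal M}_\alpha$ are the $I\otimes L_\rho$. In both cases they are pairwise nonisomorphic, with injective hulls $J_\rho$. The categories $\mathcal T_\alpha$ and $\mathcal M_\alpha$ are artinian tensor categories.*
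2. *$\operatorname{Hom}_{\mathfrak g}(J_s,J_t)$ has a basis indexed by the diagrams $s\to t$. The capless diagrams give a basis of the $I$-linear maps.*
3. *$\operatorname{Ext}^n(L_t,L_s)$ vanishes unless $n=h(t)-h(s)$. In that degree its dimension is the number of short diagrams $s\to t$. The same holds for $I\otimes L_t$ and $I\otimes L_s$ in $\overline{\mathcal M}_\alpha$, with short capless diagrams.*
4. *Both categories are Koszul, in the sense that the Yoneda algebra of the simple objects is generated in degree one.*

Formula (5.2) below gives the Ext groups between individual simples.

A *datum* in a tensor category $\mathcal C$ consists of:

- two functors $i\mapsto x^i$ and $i\mapsto y^i$ from the ordered set $\Omega$ to $\mathcal C$, with transition maps $\pi$;
- an exact sequence $0\to\mathbf 1\xrightarrow{u}q\xrightarrow{e}f\to0$, where $f=x^+\otimes y^+$;
- a morphism $c:x^0\otimes y^0\to q$ with $ec=\pi\otimes\pi$.

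Section 1.1 describes the *standard datum* in $\mathcal T_\alpha$. A *paired datum* consists of two such functors and a morphism $x^0\otimes y^0\to\mathbf 1$. The standard paired datum in $\mathcal M_\alpha$ consists of the $I\otimes X^i$, the $I\otimes Y^i$ and the $I$-linear extension of $c$. Morphisms of data are families of maps commuting with the structure.

**Theorem B.** *For any tensor category $\mathcal C$, evaluation on the standard data gives equivalences of categories*
$$\{\text{left exact tensor functors }\mathcal T_\alpha\to\mathcal C\}\simeq\{\text{data in }\mathcal C\},$$
$$\{\text{left exact tensor functors }\mathcal M_\alpha\to\mathcal C\}\simeq\{\text{paired data in }\mathcal C\}.$$

For example, let $x,y$ have increasing chains of subobjects $x_{<i},y_{<i}$ starting at $0$, and put $x^i=x/x_{<i}$ and $y^i=y/y_{<i}$. Completing these to a datum amounts to giving a morphism
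$$x_{<+}\otimes y+x\otimes y_{<+}\to\mathbf 1,$$
with $q$ the pushout. So $\mathcal T_\alpha$ is universal for two transfinitely filtered objects with a partially defined pairing. The category $\mathcal M_\alpha$ plays this role for an everywhere defined pairing.

For either category, define linear categories $\mathcal H$ and $\mathcal E$, with the labels as objects, by
$$\mathcal H(\rho,\rho')=\operatorname{Hom}(J_\rho,J_{\rho'}),\qquad \mathcal E(\rho,\rho')=\operatorname{Ext}^*(L_{\rho'},L_\rho).$$
For $\mathcal M_\alpha$, use $I$-linear maps and the simples $I\otimes L_\rho$. *Koszul self-duality* means that $\mathcal E\cong\mathcal H$ as graded linear categories.

**Theorem C.** *The category $\mathcal M_\alpha$ is Koszul self-dual if and only if $\alpha=\aleph_0$. The category $\mathcal T_\alpha$ is never Koszul self-dual. In the negative cases, $\mathcal E$ is isomorphic to neither $\mathcal H$ nor $\mathcal H^{\mathrm{op}}$, even without gradings.*

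**What is new.** Theorems A and B remove the restriction $\alpha<\aleph_\omega$ of [PT] and the restriction to one dual of [CP2]. For $\alpha\ge\aleph_\omega$ the generators have infinite length and $\mathcal H$ is not generated in degree one, so arguments through quadratic presentations do not apply. For $\alpha<\aleph_\omega$, the simples, injectives and Ext dimensions are those of [CP1, CP3, PT].

To my knowledge, the universal property of $\mathcal T_\alpha$ itself and Theorem C are new already for $\alpha=\aleph_0$. In that case all diagrams are short, so $\dim\operatorname{Hom}(J_s,J_t)=\dim\operatorname{Ext}^*(L_t,L_s)$. These dimensions therefore do not detect the failure of self-duality of $\mathbb T^4$.

The algebra $I$ and its derivation come from [CP3], and explicit resolutions for finite $\Omega$ appear in [PT]. Density arguments go back to [PS, Ch]. The use of diagram categories and sign twists follows [SS]. The proofs below use no theorem about Mackey Lie algebras from these papers.

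## 2. Diagram calculus

Fix a datum in $\mathcal C$. We may assume that $\mathcal C$ is essentially small, and work in its Ind-completion, where $\otimes$ is still exact. For the standard datum we work with $\mathfrak g$-modules.

Put $A_k=\operatorname{Sym}^kq$. Take $\mathfrak S_k$-coinvariants in the natural filtration of $q^{\otimes k}$. This shows that multiplication by $u$ embeds $A_{k-1}$ in $A_k$, with quotient $\operatorname{Sym}^kf$. The union $A$ is a commutative algebra with unit $u$. For the standard datum $A=I$, and we write $I_k$ for $A_k$.

Since $eu=0$, the map $e$ extends to a derivation $d:A\to A\otimes f$. It extends further to a differential on the graded-commutative algebra $\mathrm{DR}=A\otimes\Lambda^\bullet f$, vanishing on $1\otimes\Lambda^\bullet f$.

**Lemma 2.1.** *$\mathrm{DR}$ is a resolution of $\mathbf 1$. In particular, $\ker(d:A\to A\otimes f)=\mathbf 1$.*

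*Proof.* Filter by the subcomplexes $\bigoplus_jA_{k-j}\otimes\Lambda^jf$. The quotients are the de Rham complexes $\bigoplus_j\operatorname{Sym}^{k-j}f\otimes\Lambda^jf$. For $k>0$ these are contractible by Euler's formula. ∎

Define $w_s$ like $W_s$, using $x^i$ and $y^i$. A diagram $D:s\to t$ gives a morphism $\phi_D:A\otimes w_s\to A\otimes w_t$ in three steps.

1. For each cap, apply $d$ to $A$ and send the two new factors by $\pi$ to the ends of the cap.
2. For each cup, apply $c$ to its two factors and multiply the result into $A$.
3. Apply $\pi$ along each strand.

The order of the caps is irrelevant, because iterated derivatives are symmetric.

Diagrams $D:s\to t$ and $D':t\to t'$ can be stacked to give a diagram $D'D$. No loops or zigzags arise, because cups have colour $0$ and caps do not.

**Lemma 2.2.** *For every datum,*
$$\phi_{D'}\phi_D=\sum_\beta\phi_{D_\beta}.$$
*Here $\beta$ runs over the partial bijections between the cups of $D$ and the caps of $D'$. The diagram $D_\beta$ is obtained from $D'D$ by replacing each matched cup and cap by the two strands joining their ends.*

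*Proof.* By the Leibniz rule, the derivation attached to a cap of $D'$ acts either on the original factor $A$ or on a factor multiplied in by a cup of $D$. In the second case that factor becomes $ec=\pi\otimes\pi$ and cannot be differentiated again. ∎

In particular, capless diagrams give $A$-linear maps. They compose by stacking, and their disjoint union corresponds to $\otimes_A$.

## 3. Simple modules and socles

Call a finite family $(x_a)$ in $X$ *adapted* if, for each $i$, its members of level $i$ are linearly independent in $X_i$. A nontrivial combination of such a family is nonzero, and its level is the largest level involved. Every finite-dimensional subspace has an adapted basis. All statements about $X$ have counterparts for $Y$, by transposition.

**Lemma 3.1.** *Let $x_1,\dots,x_m$ and $y_1,\dots,y_n$ be adapted families. Let $x'\in X_{\le\ell(x_1)}$, and assume that $x'y_b=0$ whenever $\ell(x_1)=0$ or $\ell(y_b)=0$. Then some $g\in\mathfrak g$ sends $x_1$ to $x'$ and kills all other $x_a$ and all $y_b$.*

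*Proof.* If $\ell(x_1)=0$, choose $v\in Y_0$ with $x_av=\delta_{a1}$ and take $g=-vx'$. Now let $\kappa=\ell(x_1)$ be infinite. We first show:

$(*)$ *There are $\kappa$ vectors $v\in Y_0$, with pairwise disjoint supports, satisfying $x_av=\delta_{a1}$ for all $a$.*

Suppose fewer than $\kappa$ have been chosen. Their supports cover fewer than $\kappa$ coordinates. After deleting these coordinates, $x_1$ is still outside the span of the other $x_a$, by adaptedness. So another $v$ exists on the remaining coordinates. Transfinite recursion gives $(*)$.

Call a family of vectors *point-finite* if each coordinate lies in only finitely many of their supports. Such a family has a coordinatewise sum. We next write $x'$ as a point-finite sum of at most $\kappa$ vectors $r_\sigma\in X_0$ that are orthogonal to every $y_b$.

Split $x'$ into its restriction to the union of the supports of the level-zero $y_b$, and its remaining nonzero coordinates. This gives at most $\kappa$ disjointly supported vectors $\xi_\gamma\in X_0$, each orthogonal to the level-zero $y_b$.

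For $y_b$ of infinite level, the set $C_b=\{\gamma:\xi_\gamma y_b\ne0\}$ has cardinality at most $\ell(y_b)$. By the transpose of $(*)$, there are vectors $\zeta_{b,\gamma,k}\in X_0$, for $\gamma\in C_b$ and $k\ge0$, which are disjointly supported for fixed $b$ and satisfy
$$\zeta_{b,\gamma,k}\,y_{b'}=\delta_{bb'}\,\xi_\gamma y_b.$$
Take for the $r_\sigma$ the vectors
$$\xi_\gamma-\sum_{b:\,\gamma\in C_b}\zeta_{b,\gamma,0}\qquad\text{and}\qquad\zeta_{b,\gamma,k}-\zeta_{b,\gamma,k+1}.$$
They form a point-finite family, are orthogonal to all $y_b$, and sum to $x'$ by telescoping.

Choose distinct vectors $v_\sigma$ from $(*)$. The matrix $g=-\sum_\sigma v_\sigma r_\sigma$ has finite rows and columns and acts as required. ∎

We use Weyl's theorem on traceless tensors in the following form [Ko]. For $N\ge m+n$, consider the traceless tensors in $((K^N)^*)^{\otimes m}\otimes(K^N)^{\otimes n}$. The multiplicity space of the $\mathfrak S_m\times\mathfrak S_n$-module $\lambda\boxtimes\mu$ is the absolutely simple $\mathfrak{gl}_N$-module whose highest weight has positive part $\mu$ and negative part $\lambda$.

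**Lemma 3.2.** *The $L_\rho$ are simple and pairwise nonisomorphic, and $\operatorname{End}_{\mathfrak g}L_\rho=K$.*

*Proof.* Write $L_\rho=T\otimes N$, where $T$ is the traceless part in colour $0$ and
$$N=\bigotimes_{i>0}\mathbb S_{\lambda_i}(X_i)\otimes\mathbb S_{\mu_i}(Y_i).$$

Let $\mathfrak f\subset\mathfrak g$ consist of the finitely supported matrices. The module $T$ is the directed union, over large finite $B'\subset B$, of the simple $\mathfrak{gl}(B')$-modules in Weyl's theorem. Each of these is the space of invariants of the finitely supported matrices on $B\setminus B'$, so it is preserved by $\mathfrak f$-maps. Hence the three assertions hold for the modules $T$ over $\mathfrak f$.

Put $\mathfrak l=\bigoplus_{i>0}\mathfrak{gl}(X_i)\oplus\mathfrak{gl}(Y_i)$. By Lemma 3.1, each element of $\mathfrak l$ agrees with an element of $\mathfrak g$ on any given finite subset of $\bigoplus_{i>0}X_i\oplus Y_i$. So $\mathfrak g$-submodules of the modules $N$ are $\mathfrak l$-submodules, and $\mathfrak g$-maps between them are $\mathfrak l$-maps. Schur–Weyl duality gives the three assertions for the $N$.

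Finally, $\mathfrak f$ acts trivially on $N$. Thus $L_\rho$ determines $T$, its $\mathfrak f$-submodules have the form $T\otimes N'$, and $\mathfrak f$-maps $T\otimes N\to T\otimes N_1$ have the form $1\otimes\psi$. By the Leibniz rule, these are $\mathfrak g$-stable or $\mathfrak g$-linear exactly when $N'$ or $\psi$ is. ∎

**Lemma 3.3.** *Every nonzero $\mathfrak g$-submodule of $J_s$ meets $L_s$.*

*Proof.* Filter $J_s$ by the tensor product of the filtration $(I_k)$ with the two-step filtrations $X_i\subset X^i$ and $Y_i\subset Y^i$, placed in degrees $0,1$. The degree-zero term is $U_s$.

Let $0\ne\xi\in J_s$. For suitable adapted families $(x_a)$ and $(y_b)$, the element $\xi$ is a combination of *monomials* of the following form. The factor in $I$ is a product of elements $z_{ab}=c(x_a\otimes y_b)$, with $x_a,y_b$ of infinite level. Each position $p\in s$ carries a member of the appropriate family, of level at least $i(p)$.

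These monomials have linearly independent images in the associated graded space. The degree of a monomial is its number of factors $z_{ab}$, plus the number of positions where the level exceeds the colour.

Suppose $\xi\notin U_s$. Up to transposition, there are two cases.

(i) Some $z_{ab}$ occurs. Put $i=0$, and choose $x'\in X_0$ with $x'y_{b'}=\delta_{bb'}$ for all $b'$.

(ii) No $z$ occurs, and some $x_a$ occurs in a position of colour below $\ell(x_a)$. Let $i$ be the least colour of a position where $x_a$ occurs. Choose $x'$ of level $i$, orthogonal to the level-zero $y_b$.

Since $X_i$ is infinite-dimensional, we can choose $x'$ so that the enlarged family is adapted. Lemma 3.1 gives $g$ sending $x_a$ to $x'$ and killing the other original vectors.

The vector $x'$ vanishes in positions of colour greater than $i$. So every surviving substitution lowers the degree, and $g\xi$ has smaller degree than $\xi$. Moreover $g\xi\ne0$. In case (i), its terms without $x'$ sum to $\partial\xi/\partial z_{ab}\neq 0$. In case (ii), fix a position of colour $i$ where $x_a$ occurs. The terms of $g\xi$ with $x'$ there reproduce the terms of $\xi$ with $x_a$ there.

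We may therefore assume $\xi\in U_s$. Call $x_a$ *bad* if it has level $0$ and is not orthogonal to all $y_b$. If a bad $x_a$ occurs, apply Lemma 3.1 with a new vector $x'\in X_0$, independent of the others and orthogonal to all $y_b$. As in case (ii), $g\xi\ne0$, and the largest number of bad entries in a monomial drops. After finitely many steps no bad vector occurs, and the resulting element lies in $L_s$. ∎

It follows that a nonzero subobject of $I\otimes L_\rho$ in $\overline{\mathcal M}_\alpha$ contains $L_\rho$, and so is everything. Also
$$\operatorname{Hom}_{\overline{\mathcal M}_\alpha}(I\otimes L_\rho,I\otimes L_{\rho'})=\operatorname{Hom}_{\mathfrak g}(L_\rho,L_{\rho'}).$$
Thus Lemma 3.2 holds for the $I\otimes L_\rho$ in $\overline{\mathcal M}_\alpha$.

## 4. Injectives: proof of Theorem A(1) and A(2)

### 4.1. A filtration

Filter each factor of $W_s$ by level, and order the tuples of levels lexicographically. This gives a well-ordered filtration of $W_s$, continuous at limits. Its layers are the $U_{s'}$, where $s'$ is obtained from $s$ by weakly raising colours.

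Let $U^{(k)}\subset U_{s'}$ be the joint kernel of all $(k+1)$-fold contractions. The $k$-fold contractions embed $U^{(k)}/U^{(k-1)}$ in $\bigoplus_ML_{s'\setminus M}$, where $M$ runs over the sets of $k$ disjoint cups on $s'$. The pairs $(s',M)$ correspond to the capless diagrams out of $s$, up to isomorphism of the target. We have proved the following.

**Lemma 4.1.** *$W_s$ has a continuous well-ordered filtration such that the direct sum of the layers embeds in $\bigoplus_{[D:s\to t]}L_t$. The sum is over capless diagrams, up to isomorphism of the target.* ∎

Such filtrations pass to direct sums and subquotients. So every object of $\overline{\mathcal T}_\alpha$ has a continuous well-ordered filtration with layers of the form $L_\rho$.

An object $N$ of $\overline{\mathcal M}_\alpha$ is a quotient of $I\otimes N$, hence a subquotient of a direct sum of objects $J_s$. It therefore has such a filtration with layers $I\otimes L_\rho$. This classifies the simples in both categories. It also shows that $N$ is free over $I$, so $\otimes_I$ is exact and $\mathcal M_\alpha$ is a tensor category. In particular, the freeness condition imposed in [CP3, PT] is automatic.

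### 4.2. Injectivity by counting

Both barred categories are subcategories of module categories closed under direct sums and subquotients. Hence they have injective hulls.

Let $E$ be the injective hull of $J_t$ in $\overline{\mathcal T}_\alpha$. Its socle is $L_t$ by Lemma 3.3. By Lemma 3.2,
$$\dim\operatorname{Hom}(L_{t'},E)=|\operatorname{Iso}(t',t)|.$$
Filter $\operatorname{Hom}(W_s,E)$ by the first step of the filtration in Lemma 4.1 on which a map is nonzero. By continuity this step is a successor. We obtain
$$\dim\operatorname{Hom}(W_s,E)\le\#\{\text{capless diagrams }s\to t\}.\tag{4.1}$$

On the other hand, the maps $\phi_D|_{W_s}$ for capless $D$ are linearly independent. Indeed, evaluate them on a tensor of vectors that are linearly independent in $X_\alpha$ and in $Y_\alpha$. The values are distinct monomials in the sense of Lemma 3.3.

These maps are therefore a basis of $\operatorname{Hom}(W_s,E)$. In particular, every map $W_s\to E$ lands in $J_t$. Now $E$ is a quotient of a submodule of a direct sum of modules $W_s$. By injectivity, it is a quotient of the direct sum itself. Hence $E=J_t$.

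The same argument works in $\overline{\mathcal M}_\alpha$, with $I\otimes W_s$ and $I\otimes L_{t'}$ in place of $W_s$ and $L_{t'}$. Thus $J_t$ is injective there too, and the capless diagrams give a basis of the $I$-linear maps $J_s\to J_t$.

### 4.3. Maps that are not $I$-linear

Suppose $D$ has $k$ caps. Then $\phi_D$ kills $I_{k-1}\otimes W_s$ and induces a map $\operatorname{Sym}^kF\otimes W_s\to J_t$. Its pullback to $F^{\otimes k}\otimes W_s$ is the sum of the $k!$ capless diagrams obtained by joining the ends of the caps to the $k$ copies of $F$.

These are exactly the $\mathfrak S_k$-orbit sums in the basis of $\operatorname{Hom}(F^{\otimes k}\otimes W_s,J_t)$ found in §4.2. So the diagrams with $k$ caps induce a basis of $\operatorname{Hom}((I_k/I_{k-1})\otimes W_s,J_t)$. This space is zero when $2k>|t|$.

Given a map $J_s\to J_t$, subtract combinations of diagrams with $0,1,2,\dots$ caps in turn, to make it vanish on $I_0\otimes W_s$, $I_1\otimes W_s$, and so on. The coefficients are unique and the process terminates. This proves Theorem A(2).

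### 4.4. The artinian property

**Lemma 4.2.** *The objects of $\mathcal T_\alpha$ and $\mathcal M_\alpha$ are artinian. Each object of $\mathcal M_\alpha$ embeds in a finite sum of objects $J_t$. Each object of $\mathcal T_\alpha$ embeds in a finite sum of objects $Q^{\otimes k}\otimes W_t$.*

*Proof.* Suppose that $N_1\supsetneq N_2\supsetneq\cdots$ are submodules of $W_s$. Each $N_r/N_{r+1}$ has a simple submodule. By injectivity there are maps $\psi_r:W_s\to J_{t_r}$ that vanish on $N_{r+1}$ but not on $N_r$. By §4.2, $|t_r|\le|s|$.

Every sequence in $\Omega$ has a weakly increasing subsequence. So, as in Dickson's lemma, we may pass to a subsequence in which the $t_r$ have the same two underlying sides and their colourings weakly increase at every point.

Forget colours and regard each $\psi_r$ as a vector in the finite-dimensional space spanned by the uncoloured capless diagrams. Some $\psi_r$ is a combination of earlier ones. As maps, this says
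$$\psi_r=\sum_{j<r}a_j\,\pi\psi_j,$$
where $\pi:J_{t_j}\to J_{t_r}$ is the projection. Thus $\psi_r$ vanishes on $N_r$, a contradiction. The same proof applies to $J_s$ in $\overline{\mathcal M}_\alpha$.

An artinian object has an essential socle of finite length, so it embeds in a finite sum of objects $J_t$. For a subquotient $N/N'$ of a finite sum of modules $W_s$, extend the resulting map on $N$ to that sum. By §4.2 its image lies in a sum of modules $I_k\otimes W_t$. Finally, $I_k$ is a summand of $Q^{\otimes k}$. ∎

This completes the proof of Theorem A(1).

## 5. Resolutions: proof of Theorem A(3) and A(4)

Give a diagram $s\to t$ the degree $h(t)-h(s)$. Call its cups, caps and colour-raising strands its *events*. Each event contributes at least $1$ to the degree, and the diagram is short exactly when each contributes $1$. Diagrams of degree $0$ are isomorphisms. Hence
$$\operatorname{Hom}(J_\rho,J_{\rho'})=\delta_{\rho\rho'}K\qquad\text{if }h(\rho)=h(\rho').\tag{5.1}$$
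For a finite set $M$, write $\det M$ for the top exterior power of $K^M$.

### 5.1. The resolution

Let $\mathbf X^i$ be the complex $X^i\to X^{i^+}$ in degrees $0,1$. It resolves $X_i$. Define $\mathbf Y^i$ similarly. By Lemma 2.1, the complex
$$C_s=\mathrm{DR}\otimes\bigotimes_{p\in s_X}\mathbf X^{i(p)}\otimes\bigotimes_{p\in s_Y}\mathbf Y^{i(p)}$$
resolves $U_s$.

Define $\tilde c:\mathbf X^0\otimes\mathbf Y^0\to\mathrm{DR}$ as follows. On $X\otimes Y$ it is $c$. On $X^+\otimes Y$ it is the projection to $F=1\otimes\Lambda^1F$. On the other two summands it is zero. This is a chain map, because $dc=1\otimes\pi\otimes\pi$ and $d(1\otimes F)=0$.

For a cup $m$ on $s$, apply $\tilde c$ to its two factors and multiply the result into $\mathrm{DR}$. This gives a chain map $\tilde c_m:C_s\to C_{s\setminus m}$. The maps for disjoint cups commute, since $\mathrm{DR}$ is a commutative algebra in complexes.

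We obtain a double complex whose $k$-th column is
$$\bigoplus_{|M|=k}\det M\otimes C_{s\setminus M},$$
where $M$ runs over sets of disjoint cups. The horizontal differential is $\sum_m(m\wedge-)\otimes\tilde c_m$. Let $R_s$ be the total complex.

**Proposition 5.1.** *$R_s$ is an injective resolution of $L_s$. Each $R_s^n$ is a finite sum of objects $J_\rho$ of weight $h(s)+n$.*

*Proof.* Taking vertical cohomology leaves the complex $\bigoplus_M\det M\otimes U_{s\setminus M}$, whose differential consists of contractions. Its $H^0$ is $L_s$. To prove exactness elsewhere, it suffices to apply the exact functors $\operatorname{Hom}(-,J_t)$, which together detect nonzero objects.

By injectivity and §4.2, $\operatorname{Hom}(U_{s'},J_t)$ is spanned by the restrictions of capless diagrams. Those with a colour-raising strand restrict to zero. The others, which we call *cup diagrams*, remain independent. To see this, fix a cup diagram. Put standard basis vectors in the colour-zero positions, with indices agreeing only at the two ends of each of its cups, and put independent vectors elsewhere. On this tensor, diagrams with a different set of cups vanish, and those with the same cups give distinct monomials.

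The dual complex is therefore the direct sum, over cup diagrams $D:s\to t$, of the complexes
$$\bigoplus_{M\subset\operatorname{cups}(D)}(\det M)^*.$$
If $D$ has a cup, this is the augmented chain complex of a simplex, and is exact. Otherwise it is concentrated in degree $0$. So $R_s$ resolves $L_s$.

The term $R_s^n$ is the sum of the modules $I\otimes\Lambda^kF\otimes W_{s'}$. Here $s'$ is obtained by deleting a set $M$ of cups and raising a set $Z$ of remaining points to their successor colours, with $k+|M|+|Z|=n$. Each such module is a summand of $I\otimes F^{\otimes k}\otimes W_{s'}$, which has weight $h(s)+n$. ∎

For $\overline{\mathcal M}_\alpha$, replace $\mathrm{DR}$ by $I$ in degree $0$, and $\tilde c$ by its degree-zero component. The vertical cohomology is then the previous one tensored with $I$. So we obtain an injective resolution of $I\otimes L_s$, consisting of the terms with $k=0$.

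### 5.2. Ext groups

The socles of consecutive terms have different weights, so the differentials kill the socles. Therefore
$$\operatorname{Ext}^n(L_t,L_s)=\operatorname{Hom}(L_t,R_s^n).$$
Let $s''$ be $s'$ with $k$ additional pairs of points of colour $+$. The summand indexed by $(M,Z,k)$ contributes the sign component for the free action of $\mathfrak S_k$ on $\operatorname{Iso}(s'',t)$. Its dimension is $|\operatorname{Iso}(s'',t)|/k!$. This is the number of short diagrams $s\to t$ with cups $M$, raised points $Z$ and $k$ caps, which proves Theorem A(3).

To treat individual simples, take alphabets $\mathsf x_i,\mathsf y_i$, empty for $i=\alpha^+$. Write $S_\lambda$ for Schur functions and $\lambda^\perp$ for the transposed partition. Put
$$\chi_\rho=\prod_iS_{\lambda_i}(\mathsf x_i)S_{\mu_i}(\mathsf y_i),\qquad S_{\lambda/\gamma}(\mathsf x|\mathsf x')=\sum_\nu S_{\nu/\gamma}(\mathsf x)S_{\lambda^\perp/\nu^\perp}(\mathsf x').$$
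Then
$$\begin{aligned}\sum_{\rho'}\dim\operatorname{Ext}^*(L_{\rho'},L_\rho)\,\chi_{\rho'}={}&\Big(\sum_\delta S_\delta(\mathsf x_+)S_{\delta^\perp}(\mathsf y_+)\Big)\Big(\sum_\gamma S_{\lambda_0/\gamma}(\mathsf x_0|\mathsf x_+)S_{\mu_0/\gamma^\perp}(\mathsf y_0|\mathsf y_+)\Big)\\&\times\prod_{i>0}S_{\lambda_i}(\mathsf x_i|\mathsf x_{i^+})S_{\mu_i}(\mathsf y_i|\mathsf y_{i^+}).\end{aligned}\tag{5.2}$$
For $\mathcal M_\alpha$, omit the first factor.

To prove this, take the multiplicity space of $\rho$ in the $\operatorname{Aut}(s)$-equivariant complex $R_s$. The first factor is Cauchy's formula for $\Lambda^\bullet F$. Applying Schur functors to the two-term complexes gives the functions $S(\cdot|\cdot)$. The sum over $\gamma$ comes from the lines $\det M$, because
$$\operatorname{Ind}_{\mathfrak S_k}^{\mathfrak S_k\times\mathfrak S_k}\mathrm{sgn}=\bigoplus_{|\gamma|=k}\gamma\boxtimes\gamma^\perp.$$

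### 5.3. Koszulity

Work in either category. Let $(R,\partial)$ be the above resolution of a simple object $L$. Put $N=\operatorname{soc}R^1\subset R^0/L$, and let $R'$ be the above resolution of $N$.

The inclusion $N\subset R^0/L$ lifts to a chain map $\psi^n:R'^n\to R^{n+1}$, with $\psi^0$ an isomorphism. For simple $L'$, the induced map
$$\operatorname{Ext}^n(L',N)\to\operatorname{Ext}^{n+1}(L',L)$$
is, up to sign, Yoneda multiplication by a class in $\operatorname{Ext}^1(N,L)$. It therefore suffices to show that every $\psi^n$ is a split epimorphism.

Suppose this holds for $\psi^{n-1}$ but not for $\psi^n$. The summands of $R'^n$ and $R^{n+1}$ all have the same weight. By (5.1) there is a projection $p:R^{n+1}\to J_\rho$ onto a summand with $p\psi^n=0$. Then $p\partial\psi^{n-1}=0$, so $p\partial=0$. This is impossible, because the image of $\partial$ contains $\operatorname{soc}R^{n+1}$. Theorem A is proved. ∎

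## 6. Proof of Theorem B

**Lemma 6.1.**

(a) *Let $\mathcal P$ be a full additive subcategory of an abelian category $\mathcal A$, such that every object of $\mathcal A$ embeds in an object of $\mathcal P$. Then restriction to $\mathcal P$ is fully faithful on left exact functors. The same holds for functors of several variables, left exact in each.*

(b) *Let $\mathcal J$ be a full additive subcategory of injectives in an abelian category. Let $\mathcal A$ be an abelian subcategory whose objects are kernels of morphisms in $\mathcal J$. A linear functor $\Phi$ from $\mathcal J$ to an abelian category defines a left exact functor $G$ on $\mathcal A$ by $G(\ker\psi)=\ker\Phi(\psi)$.*

*Proof.* (a) Write $N=\ker(P\to P')$ with $P,P'\in\mathcal P$. A transformation $\theta$ on $\mathcal P$ restricts to a unique map $\theta_N$. For any $\psi:N\to P_1$ with $P_1\in\mathcal P$, repeat the construction with the embedding $N\to P\oplus P_1$. Projection to $P$ shows that we get the same $\theta_N$. Projection to $P_1$ shows that $\theta$ commutes with $\psi$. This gives independence of choices and naturality. Several variables are treated one at a time.

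(b) This is the usual construction of the zeroth derived functor. The comparison theorem gives functoriality, and the horseshoe lemma gives left exactness. Only the first two terms of an injective resolution are needed. ∎

Suppose in (a) that $\mathcal A$ is a tensor category and $\mathcal P$ is a monoidal subcategory. Then a tensor structure on the restriction of a left exact functor into a tensor category extends uniquely, and so does a monoidal transformation. Indeed, all functors occurring in the structure maps and coherence axioms are left exact in each variable.

### 6.1. The category $\mathcal M_\alpha$

By Theorem A(2) and Lemma 2.2, the finite sums of the $J_s$ in $\mathcal M_\alpha$ form the additive linear category of capless diagrams, with disjoint union as tensor product.

A paired datum realizes these diagrams as maps $w_s\to w_t$, compatibly with stacking and disjoint union. Conversely, every capless diagram is built from transition maps, the pairing and permutations. So tensor functors on this subcategory, with their monoidal transformations, are equivalent to paired data. Lemmas 4.2 and 6.1 give the second equivalence of Theorem B.

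### 6.2. A functor on $\mathcal T_\alpha$ gives a datum

Let $G:\mathcal T_\alpha\to\mathcal C$ be a left exact tensor functor. The only point to check is that $G(e)$ is an epimorphism.

The map $z\mapsto u(1)\otimes z-z\otimes u(1)$ on $Q$ factors through a map $\delta:F\to Q\otimes Q$, and $(1\otimes e)\delta=u\otimes1_F$. Let $r:G(F)\to N$ be the cokernel of $G(e)$. Applying $G$ and then $1\otimes r$ gives $(G(u)\otimes1_N)\,r=0$. Since $G(u)\otimes1_N$ is a monomorphism, $r=0$.

### 6.3. Every datum arises

Fix a datum in $\mathcal C$, with its algebra $A$. By Theorem A(2) and Lemma 2.2, the rules
$$\Phi(J_s)=A\otimes w_s,\qquad\Phi(\phi_D)=\phi_D$$
define a linear functor on the full subcategory $\mathcal J\subset\overline{\mathcal T}_\alpha$ of finite sums of the $J_s$. It sends $I$-linear maps to $A$-linear maps. On those maps it carries $\otimes_I$ to $\otimes_A$ and preserves the symmetry.

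A *word* is a tensor product $P$ of objects $X^i$, $Y^i$ and $Q$. Write $P_{\mathcal C}$ for the same word in $x^i,y^i,q$. Let $\mathcal P\subset\mathcal T_\alpha$ be the full subcategory of finite sums of words. It satisfies the hypothesis of Lemma 6.1(a), by Lemma 4.2.

Multiplication and $1\otimes e$ define an $A$-linear map
$$\tau:A\otimes q\to A\otimes(\mathbf 1\oplus f).$$
It is an isomorphism, because it is a morphism of extensions of $A\otimes f$ by $A$. Applying $\tau$ to each factor $q$ identifies $A\otimes P_{\mathcal C}$ with a finite sum of objects $A\otimes w_s$. The same applies to $I\otimes P$. We may thus regard $I\otimes P$ as an object of $\mathcal J$, with $\Phi(I\otimes P)=A\otimes P_{\mathcal C}$, compatibly with tensor products.

Under these identifications:

- $1\otimes u$ is the inclusion of the first summand, and $1\otimes e$ is the projection to the second.
- $1\otimes c$ has as its two components the cup and $1\otimes\pi\otimes\pi$.
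- $d\otimes1:A\otimes P_{\mathcal C}\to A\otimes f\otimes P_{\mathcal C}$ becomes $d\otimes1-\sum_j\nu_j$, with one term for each factor $q$ of the word. The map $\nu_j$ kills the summand $\mathbf 1$ of the $j$-th factor $\mathbf 1\oplus f$. It moves the summand $f$ to the new position and leaves $\mathbf 1$ in its place.

The last formula is the Leibniz rule $z\,da=d(az)-a\otimes e(z)$. All these expressions are combinations of diagrams that do not depend on the datum. Hence $\Phi$ sends each of these maps for the standard datum to its counterpart for the given datum.

Every $N\in\mathcal T_\alpha$ is the kernel of some $\psi:P\to P'$ in $\mathcal P$. By Lemma 2.1 it is also the kernel of
$$(d\otimes1,\,1\otimes\psi):I\otimes P\to(I\otimes F\otimes P)\oplus(I\otimes P').$$
So Lemma 6.1(b) gives a left exact functor $G$ on $\mathcal T_\alpha$. For a word $P$ we have
$$G(P)=\ker(d\otimes1:A\otimes P_{\mathcal C}\to A\otimes f\otimes P_{\mathcal C})=P_{\mathcal C}.$$
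Taking kernels shows that $G$ takes values in $\mathcal C$.

For $\psi$ in $\mathcal P$, the map $G(\psi)$ is the restriction of the $A$-linear map $\Phi(1_I\otimes\psi)$. Hence
$$\Phi(1_I\otimes\psi)=1_A\otimes G(\psi).$$
The functor $A\otimes-$ is faithful, since $\mathbf 1\subset A$. It follows that $G|_{\mathcal P}$ preserves tensor products of morphisms, the symmetry, and the maps $\pi,u,e,c$. By Lemma 6.1(a), $G$ is a tensor functor inducing the given datum.

### 6.4. Full faithfulness

Let $G,G'$ be left exact tensor functors. A morphism between their data determines, multiplicatively, maps $\theta_P:G(P)\to G'(P)$ for $P\in\mathcal P$. Call a morphism of $\mathcal P$ *elementary* if it is built from $\pi,u,e,c$ and permutations by tensor products, compositions, linear combinations and matrices. The $\theta_P$ commute with elementary morphisms. We must show that they commute with every morphism $\psi:P\to P'$ between words.

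A $\mathfrak g$-map from a word $P$ to $J_t$ is the same as a morphism $I\otimes P\to J_t$ in $\overline{\mathcal M}_\alpha$. By $\tau$ and Theorem A(2), it is a combination of maps of the following form. Apply $e$ to some factors $Q$, apply $c$ to some pairs of factors, apply projections and a permutation, and multiply all resulting factors $Q$ into $I$.

For large $k$, such a map lands in $I_k\otimes W_t$. Its composite with the symmetrization embedding into $Q^{\otimes k}\otimes W_t$ is elementary, because the multiplication becomes insertion of copies of $u$ followed by symmetrization.

Apply this, with a common $k$, to the embedding $\iota:P'\to I\otimes P'\cong\bigoplus J_t$ and to $\iota\psi$. We obtain an elementary monomorphism $m$ such that $m\psi$ is elementary. Then
$$G'(m)\,\theta_{P'}\,G(\psi)=\theta\,G(m\psi)=G'(m)\,G'(\psi)\,\theta_P.$$
Since $G'(m)$ is a monomorphism, $\theta$ commutes with $\psi$. By Lemma 6.1(a) it extends uniquely to a monoidal transformation $G\to G'$. Theorem B is proved. ∎

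## 7. Proof of Theorem C

### 7.1. The category $\mathcal M_{\aleph_0}$ is self-dual

All diagrams in this subsection are capless. Let $\operatorname{Ev}(D)$ be the set of events of $D$. There are only two colours, so every diagram is short and
$$\operatorname{Ev}(D'D)=\operatorname{Ev}(D')\sqcup\operatorname{Ev}(D).$$
The resolution of $I\otimes L_s$ from §5.1 reads
$$R_s^n=\bigoplus_{[D:s\to t],\ \deg D=n}J_t\otimes\det\operatorname{Ev}(D).$$
Its differential is $\sum_\epsilon\phi_\epsilon\otimes(\epsilon\wedge-)$, where $\epsilon$ runs over the single events possible on $t$.

Let $D:s\to t$ have degree $n$, and let $0\neq\eta\in\det\operatorname{Ev}(D)$. Define a map $(D,\eta):R_t^\bullet\to R_s^{\bullet+n}$ by sending the summand $[D']$ to the summand $[D'D]$ through $1\otimes(-\wedge\eta)$. It commutes with the differentials, because left and right exterior multiplication commute.

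With one $\eta$ chosen for each $D$, the components on $R^0_t$ give a basis of $\operatorname{Hom}(I\otimes L_t,R_s^n)$. So these maps represent a basis of $\operatorname{Ext}^n(I\otimes L_t,I\otimes L_s)$. The product of $(D,\eta)$ and $(D',\eta')$ is $(D'D,\eta'\wedge\eta)$. The other usual sign convention for Yoneda products gives an isomorphic algebra, by rescaling degree $n$ by $(-1)^{n(n-1)/2}$.

It remains to choose the $\eta$ multiplicatively. Let $\Theta(s)$ be the disjoint union of the set of colour-zero points of $s$ and a separate copy of $s_X$. The strands of $D:s\to t$ identify $\Theta(t)$ with a subset of $\Theta(s)$. The complement is a union of blocks indexed by the events. A raising strand contributes one element. A cup contributes three, which we order as its $X$-end, its $Y$-end, and the copy of its $X$-end.

All blocks have odd size. Concatenating them therefore defines isomorphisms
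$$\det\Theta(t)\otimes\det\operatorname{Ev}(D)\cong\det\Theta(s)$$
compatible with composition. Fix generators $o_s\in\det\Theta(s)$ and define $\eta_D$ by $o_t\wedge\eta_D=o_s$. Then $\eta_{D'D}=\eta_{D'}\wedge\eta_D$.

Thus $\phi_D\mapsto(D,\eta_D)$ is an isomorphism of graded categories on the coloured sets. Splitting idempotents gives $\mathcal H\cong\mathcal E$.

On $\operatorname{Aut}(s)$ this isomorphism is the twist by $\det\Theta(s)$, so it transposes $\lambda_+$ and $\mu_0$. It therefore lifts the numerical identity of [PT] to an isomorphism of algebras.

### 7.2. The case $\alpha\ge\aleph_\omega$

In $\mathcal H$, for either category, the nonzero projection $I\otimes X^0\to I\otimes X^{\aleph_\omega}$ is a composite of arbitrarily many non-isomorphisms. No nonzero morphism of $\mathcal E$ has this property, since nonzero non-isomorphisms in $\mathcal E$ have positive integer degree. So $\mathcal E$ is isomorphic to neither $\mathcal H$ nor $\mathcal H^{\mathrm{op}}$.

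### 7.3. The quiver for $\alpha<\aleph_\omega$

From now on $\Omega$ is finite. Every diagram factors as the creation of its caps in colour $+$, followed by single cups and single raises to successor colours. So $\mathcal H$ is generated in degree one, as $\mathcal E$ is.

In both categories, a nonzero morphism space between distinct labels has degree one exactly when none of its nonzero elements factors through a third label. Hence isomorphisms and anti-isomorphisms preserve degree one.

Draw an *arrow* $\rho\to\rho'$ when the morphism space is nonzero of degree one. The arrows are the same for $\mathcal H$ and $\mathcal E$. Indeed, suppose $h(\rho')=h(\rho)+1$ and apply $\operatorname{Hom}(-,J_{\rho'})$ to the resolution $R$ of the simple object labelled $\rho$. This gives $\operatorname{Hom}(R^1,J_{\rho'})\cong\operatorname{Hom}(J_\rho,J_{\rho'})$, and the left side has the dimension of the corresponding $\operatorname{Ext}^1$.

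By (5.2) and Pieri's rule, the arrows are:

- *cup arrows*, removing a box from each of $\lambda_0$ and $\mu_0$;
- *steps*, moving a box from $\lambda_i$ to $\lambda_{i^+}$ or from $\mu_i$ to $\mu_{i^+}$, for $i<\alpha$;
- for $\mathcal T_\alpha$ only, *cap arrows*, adding a box to each of $\lambda_+$ and $\mu_+$.

### 7.4. The category $\mathcal T_\alpha$ is not self-dual

Every label has an incoming cup arrow and an outgoing cap arrow. Every nonempty label also has an incoming or outgoing step. So the empty label is the only one incident to exactly two arrows. These are
$$s\to\varnothing\to t,\qquad J_s=I\otimes X\otimes Y,\quad J_t=I\otimes F.$$
Here we identify a coloured set with trivial automorphism group with its unique label. The following property is therefore invariant under isomorphisms and anti-isomorphisms.

**(P)** *The composite $s\to\varnothing\to t$ is also a composite of degree-one morphisms $s\to v\to t$ for a single label $v\ne\varnothing$.*

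*Property (P) fails in $\mathcal H$.* There are two diagrams $s\to t$. Let $D_1$ be the one with a cup and a cap, and $D_2$ the one with two strands. By Lemma 2.2, the composite through $\varnothing$ is
$$\phi_{D_1}+\phi_{D_2}.$$
The other arrows out of $s$ lead to $s\sqcup t$ and to the two sets obtained by raising one point of $s$. For each of these three labels $v$, there is exactly one diagram $s\to v$ and one diagram $v\to t$. The composite is $\phi_{D_1}$ for $v=s\sqcup t$, and $\phi_{D_2}$ in the other two cases. Since $\phi_{D_1}$ and $\phi_{D_2}$ are linearly independent, (P) fails.

*Property (P) holds in $\mathcal E$.* Let $\xi\in\operatorname{Ext}^1(K,L_s)$ and $\eta\in\operatorname{Ext}^1(L_t,K)$. Since $\otimes$ is exact, we can factor the class $\xi\otimes\eta$ in the two possible orders. This gives
$$\xi\circ\eta=\pm(1_{L_s}\otimes\eta)\circ(\xi\otimes1_{L_t}).$$
The right side passes through $L_s\otimes L_t=L_{s\sqcup t}$, which is simple. So (P) holds.

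### 7.5. The category $\mathcal M_\alpha$ is not self-dual for $\aleph_0<\alpha<\aleph_\omega$

Only finitely many labels can be reached from a given label, while infinitely many lead to it. This excludes anti-isomorphisms.

Call $\rho$ *special* if the arrows reachable from it form a single path $\rho\to\rho'\to\rho''$. An isomorphism preserves this property. Let $j$ be the colour with $j^{++}=\alpha$. We claim that, up to exchanging the sides, the special labels are those with $\lambda_j=(1)$, with $\mu_\alpha$ arbitrary, and with all other partitions empty.

These labels are clearly special. Conversely, let $\rho$ be special. At most two steps are needed to move all its boxes to colour $\alpha$. A cup arrow requires two boxes of colour $0$, which would need at least four steps. So no cup arrow is reachable, and exactly two steps are needed.

A nonempty partition has at least two addable boxes, so each step must move a box into an empty partition. This excludes two boxes of colour $j^+$ on the same side. Two such boxes on opposite sides would give two outgoing arrows. Hence there is one box of colour $j$, the partition of colour $\alpha$ on its side is empty, and the claim follows.

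For every special label, the composite $\rho\to\rho'\to\rho''$ in $\mathcal H$ is nonzero, being induced by the surjection $X^j\to X^\alpha$ or $Y^j\to Y^\alpha$. In $\mathcal E$ it is zero, because no short diagram joins the corresponding coloured sets. Hence $\mathcal H\not\cong\mathcal E$. Theorem C is proved. ∎
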